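\documentclass[prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\T}{$\mathcal T$}

\begin{document}

\title{Geometric Amplitudes around Exceptional Points\\
       from the Reflection at a Single Antenna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the geometric phase and the geometric amplitude of a resonance in a
dissipative cavity with time-reversal invariance (\T) violation are determined by
the reflection at one antenna. Both follow from real-frequency integrals of the
difference between a slow forward and a slow backward sweep along the contour.
The formula holds for any number of modes, for each mode that the antenna couples
to, and around exceptional points (EPs) of any order. Its error falls as the
inverse square of the sweep time. Near an EP of order $n$ the path-dependent part
scales as the $n$th root of the contour size and obeys a sharp bound. Static
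scattering data, in contrast, are in general compatible with every value of the
geometric factor.
\end{abstract}

\maketitle

We derive a formula for the complex geometric phase $\gamma$ \cite{GW88} of a
resonance in terms of scattering data alone. It applies in particular around an
exceptional point (EP), where $n\ge2$ eigenvalues of a non-Hermitian Hamiltonian
merge together with their eigenvectors \cite{Kato}. For $n=2$ and one loop
traversed twice, $\gamma$ equals $\pi$ up to a term quadratic in the loop size
\cite{MKS05}. Triple degeneracies were left open in that work. If \T\ is violated
and the two loops differ, $\gamma$ depends on the contour even for two states
\cite{MM08}. Dietz \emph{et al.}\ \cite{Dietz11} fitted a two-state Hamiltonian
to the static $S$ matrix of a microwave billiard and computed from it geometric
amplitudes $e^{-{\rm Im}\gamma}\ne1$. Their fit leaves a rotation of the basis
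open at each parameter setting, which they fixed by a convention. Other static
determinations need spatially resolved eigenfunctions \cite{D01,Tang21}. Complex
phases have since been measured in real time by letting the system follow an
eigenmode \cite{Singhal23,Lane25,Barge26}. For slow sweeps such following is
guaranteed only for the least damped mode \cite{NR92}, and a mode that is
exchanged with another one cannot be least damped along the whole loop
\cite{UMM11}. Specially designed paths restore the following, but their design
requires the Hamiltonian \cite{Arkhipov24}.

The present method needs no model of the modes, no choice of basis and no
adiabatic following of an eigenmode. It allows us (i) to obtain $\gamma$ for
weakly and strongly damped modes alike from one antenna, with a controlled error,
and (ii) to measure at an EP of any order a \T-violating constant that fixes
$\gamma$ on all small contours to leading order. We also prove (iii) that static
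data alone cannot achieve this in general. The work is theoretical, and no
measurements or simulations are reported.

The cavity has an arbitrary finite number $N$ of modes. Its effective Hamiltonian
$H$ and the matrix $W$ of antenna couplings depend smoothly on real parameters
$x$. Absorption is expressed by
\begin{equation}
(H-H^\dagger)/2i\le-\Gamma_0<0 .
\label{passive}
\end{equation}
As in \cite{Dietz11}, the static scattering matrix is
$S(f)=1-2\pi iW^\dagger GW$ with $G=(f-H)^{-1}$. We use one antenna $a$, denote
its column of $W$ by $w$, and write $g=(1-S_{aa})/2\pi i=w^\dagger Gw$. When the
parameters depend on the time $t'$, the mode amplitudes $\psi$ and the signals at
that antenna obey
\begin{equation}
i\frac{d\psi}{dt'}=H\psi+w\,c_{\rm in},\qquad
c_{\rm out}=c_{\rm in}-2\pi i\,w^\dagger\psi .
\label{motion}
\end{equation}
Units are such that $f$ is an angular frequency.

A contour is a smooth function $x(t)$ of period 1, and a dot means $d/dt$. Corners
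are admitted, since $x(t)$ may come to rest there. We assume that the eigenvalues
$\lambda_1,\dots,\lambda_N$ are simple on the contour and that
$\lambda=\lambda_1$ returns to its initial value. Around a generic EP of order
$n$ this takes $n$ turns, which may follow different loops. The right (column)
and left (row) eigenvectors of $\lambda$ are transported according to $LR=1$ and
$L\dot R=\dot LR=0$. The relation $R(1)=e^{i\gamma}R(0)$ defines $\gamma$ modulo
$2\pi$, including its topological part. The residue of $g$ at $\lambda$ is
\begin{equation}
\rho=uv,\qquad u=w^\dagger R,\qquad v=Lw .
\end{equation}
We assume that $\rho\ne0$ on the contour and that all $\lambda_k$ are visible as
poles of the static spectra. Both hold generically. The winding number of
$\rho(t)$ around zero is called $\nu$.

Let the contour be swept periodically, forward or backward, with period $T$, so
that $t=\pm t'/T$. The antenna is fed with $c_{\rm in}=e^{-ift'}$ at a real
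frequency $f$. After the transients have decayed, one records
$g_\pm(f,t)=(1-c_{\rm out}/c_{\rm in})/2\pi i$ as the parameters pass $x(t)$.
From these spectra and the static one we form
\begin{equation}
A_T(f,t)=\frac T2\,(g_+-g_-)-\frac i2\,\partial_f\dot g .
\label{AT}
\end{equation}
The static poles define the weight
\begin{equation}
K(f,t)=\frac{\beta(f)^2}{(f-\bar\lambda)^2},\qquad
\beta(f)=\prod_{k=2}^N\frac{f-\lambda_k}{f-\bar\lambda_k},
\label{K}
\end{equation}
where the bar denotes complex conjugation. Our main result is
\begin{equation}
\gamma=\pi\nu-\int_0^1\!dt\;
\frac{\int_{-\infty}^{\infty}(f-\lambda)\,K A_T\,df}
     {\int_{-\infty}^{\infty}K g\,df}
+O(T^{-2})\pmod{2\pi}.
\label{main}
\end{equation}
Every quantity on the right-hand side is obtained from reflection spectra.

To prove Eq.~(\ref{main}) we first expand the driven response. With
$\psi=e^{-ift'}\phi_\pm$, Eq.~(\ref{motion}) becomes
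$(f-H\pm iT^{-1}\partial_t)\phi_\pm=w$, and $g_\pm=w^\dagger\phi_\pm$. Set
$\phi_0=Gw$ and $\phi_{k+1}=-iG\dot\phi_k$. The remainder
$\delta_\pm=\phi_\pm-(\phi_0\pm\phi_1/T+\phi_2/T^2)$ solves the same equation
with the source $\mp i\dot\phi_2/T^3$. By Eq.~(\ref{passive}) the propagator over
a time $t'$ has norm at most $e^{-\Gamma_0t'}$. Hence the periodic solution is
unique and
\begin{equation}
\|\delta_\pm\|\le\frac{\max_t\|\dot\phi_2\|}{\Gamma_0T^3}
\le\frac{C}{T^3(1+|f|)^3}.
\label{remainder}
\end{equation}
The last step uses that each term of $\dot\phi_2$ contains at least three factors
$G$, and that $\|G\|\le{\rm const}/(1+|f|)$ for real $f$. No spacing of
eigenvalues and no ordering of widths enters this estimate. The even orders cancel
in $g_+-g_-$. With $\partial_fg=-w^\dagger G^2w$ we obtain
\begin{equation}
A_T=A+O\!\left(T^{-2}(1+|f|)^{-3}\right),\qquad
A=\frac i2\left[\partial_t(w^\dagger G)\,Gw-w^\dagger G\,\partial_t(Gw)\right].
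\label{A}
\end{equation}
Up to a constant factor, $A$ is a diagonal element of the matrix that Moskalets
and B\"uttiker introduced for quantum pumps \cite{MB}. Its resolvent form for
constant $w$ was given by Bode \emph{et al.}\ \cite{Bode11}. For symmetric $H$
and real $w$ it vanishes. To our knowledge its poles have not been used before to
determine geometric factors.

Near $\lambda$ we have $G=RL/(f-\lambda)+Q$, where $Q$ is regular and $LQ=QR=0$.
Thus
\[
\partial_t(Gw)=\frac{Rv\dot\lambda}{(f-\lambda)^2}
+\frac{\dot Rv+R\dot v}{f-\lambda}+O(1),\qquad
w^\dagger G=\frac{uL}{f-\lambda}+w^\dagger Q .
\]
Because $L\dot R=0$ and $QR=0$, the product is
\[
w^\dagger G\,\partial_t(Gw)=\frac{\rho\dot\lambda}{(f-\lambda)^3}
+\frac{u\dot v}{(f-\lambda)^2}+O\!\left(\frac1{f-\lambda}\right).
\]
The other product in Eq.~(\ref{A}) has the same expansion with $\dot uv$ in place
of $u\dot v$. The triple poles cancel, and
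\begin{equation}
A=\frac{\rho\,\sigma}{(f-\lambda)^2}+O\!\left(\frac1{f-\lambda}\right),\qquad
\sigma=\frac i2\left(\frac{\dot u}u-\frac{\dot v}v\right).
\label{pole}
\end{equation}
It follows that $\dot u/u=\dot\rho/2\rho-i\sigma$. Since $w$ is periodic,
$u(1)=e^{i\gamma}u(0)$, and integration gives the exact relation
\begin{equation}
\gamma=\pi\nu-\int_0^1\sigma\,dt\pmod{2\pi}.
\label{exact}
\end{equation}

It remains to extract $\sigma$ from real frequencies. The calculation above
applies at every $\lambda_k$, so $A$ is a rational function of $f$ with at most
double poles. They lie in the lower half plane, and $A=O(f^{-2})$ at infinity. The
weight $K$ is analytic in that half plane, is $O(f^{-2})$, and has double zeros at
$\lambda_2,\dots,\lambda_N$. Closing the integration path downward, we find
\[
\int Kg\,df=-2\pi iK(\lambda)\rho,\qquad
\int(f-\lambda)KA\,df=-2\pi iK(\lambda)\rho\,\sigma .
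\]
Their ratio is $\sigma$. On the real axis $|\beta|=1$. If $A$ is known up to an
error $\eta(f)$, the Cauchy--Schwarz inequality therefore bounds the error of
$\sigma$ by
\begin{equation}
|\Delta\sigma|\le\frac{2\,\Gamma^{3/2}}{\sqrt\pi\,|\rho\,\beta(\lambda)^2|}
\left(\int|\eta|^2df\right)^{1/2},\qquad \Gamma=-{\rm Im}\,\lambda .
\label{noise}
\end{equation}
The prefactor is bounded along the contour. Taking $\eta=A_T-A$ from
Eq.~(\ref{A}) completes the proof of Eq.~(\ref{main}).

Equation~(\ref{noise}) also controls noise in $A_T$. Equality holds for
$\eta\propto\beta^{-2}(f-\bar\lambda)/(f-\lambda)^2$, which itself vanishes at
infinity and has at most double poles at the $\lambda_k$. Hence no procedure that
is exact for all such rational functions has a smaller constant. Weights built
from Blaschke products like $\beta$ are standard in interpolation theory
\cite{Garnett}.

The physical content of Eq.~(\ref{pole}) is that the pole of $g+A/T$ is displaced,
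to first order, by $\sigma/T$. Geometric phases are known to appear as frequency
shifts \cite{SKS88} and as changes of decay rates \cite{Barge26}. Here the
logarithm of the geometric amplitude is minus the time integral of the change of
$\Gamma$. This gives geometric pumping around an EP a dynamical meaning, although
no field follows the mode along the contour. A constant delay between control and
detection adds a multiple of $\dot g$ to $A$, hence a multiple of $\dot\lambda$ to
$\sigma$, and drops out of Eq.~(\ref{exact}).

The difference $g_+-g_-$ is of order $1/T$, so electronic tuning is better suited
than stepper motors. The sweep can be avoided if the cavity is tuned by known
loads $Z_p$ at accessible ports, $H=H_0+\sum_pZ_p(x)w_pw_p^\dagger$, with constant
couplings. In terms of the static elements $g_{ap}=w^\dagger Gw_p$ and
$g_{pa}=w_p^\dagger Gw$, Eq.~(\ref{A}) then reads
\begin{equation}
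A=\frac i2\sum_p\dot Z_p\left(g_{pa}\,\partial_fg_{ap}-g_{ap}\,\partial_fg_{pa}\right).
\label{loads}
\end{equation}
With this expression in place of $A_T$, Eq.~(\ref{main}) holds without remainder.

We now turn to the EP itself. Let it lie at $x=0$ in a parameter plane, and
measure $f$, $\lambda$ and $H$ from the degenerate eigenvalue. That eigenvalue has
a single Jordan block of size $n$, with chains $H(0)r_k=r_{k-1}$ and
$l_kH(0)=l_{k-1}$ for $0\le k<n$. Here $r_{-1}=l_{-1}=0$, and the normalization is
$l_jr_k=\delta_{j+k,n-1}$. With $V$ the part of $H$ linear in $x$, define
\begin{equation}
z=l_0Vr_0,\qquad y=l_1Vr_0-l_0Vr_1=cz+\kappa\bar z .
\label{kappa}
\end{equation}
We assume the generic case in which $z$ is a complex coordinate on the plane, so
that the last equality defines $c$ and $\kappa$. Another choice of chains leaves
$z$ unchanged and adds a multiple of $z$ to $y$. Thus $\kappa$ is independent of
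that choice. For symmetric $H$ one has $l_0=c_0r_0^T$ and
$l_1=c_0r_1^T+c_1r_0^T$ with constants $c_0,c_1$. Then $y\propto z$ and
$\kappa=0$, so a nonzero $\kappa$ signals \T\ violation.

This constant can be measured at one antenna as well, because Eq.~(\ref{A})
remains valid for sweeps through the EP. There
\begin{align*}
G&=r_0l_0f^{-n}+(r_0l_1+r_1l_0)f^{1-n}+O(f^{2-n}),\\
G^2&=-\partial_fG=n\,r_0l_0f^{-n-1}+(n-1)(r_0l_1+r_1l_0)f^{-n}+O(f^{1-n}).
\end{align*}
Multiplying out, we obtain
\[
G\dot HG^2-G^2\dot HG=\left[r_0l_0\,\dot y+(r_1l_0-r_0l_1)\,\dot z\right]f^{-2n}
+O(f^{1-2n}).
\]
Apart from this term, taken between $\frac i2w^\dagger$ and $w$, the function $A$
contains only terms with $\dot w$. These have poles of order at most $n+1<2n$.
Provided that $(w^\dagger r_0)(l_0w)\ne0$, it follows that
\begin{equation}
\lim_{f\to0}\frac{f^n\dot g}{g}=\dot z,\qquad
\lim_{f\to0}\frac{2f^nA}{i\,g}=c'\dot z+\kappa\,\dot{\bar z},
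\label{measure}
\end{equation}
where $c'$ does not depend on the sweep direction. Two sweeps in independent
directions thus yield $\kappa$ from the leading pole coefficients.

The constant $\kappa$ governs all small contours. Let $x=\epsilon\xi(t)$, with a
fixed shape $\xi$ that avoids the EP. Let $\Lambda(t)$ be a continuous $n$th root
of $z(x(t))$ that closes after winding $m$ times around zero. We claim that the
eigenvalue close to $\Lambda$ gathers the phase
\begin{equation}
\gamma=-\pi m(n-1)-i\kappa\,\frac{n-1}{2n}
\oint\left(\frac{\bar\Lambda}{\Lambda}\right)^{\!n}d\Lambda+O(\epsilon^{2/n}).
\label{law}
\end{equation}
The first term is the familiar topological phase \cite{MKS05,DG12}. The second is
of order $\epsilon^{1/n}$, for any $N$.

For the derivation we use the standard bordered system \cite{SZ07}
\[
(f-H)r=\mu\,r_{n-1},\quad l_{n-1}r=1,\qquad
l(f-H)=\mu\,l_{n-1},\quad l\,r_{n-1}=1 .
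\]
It is nonsingular at $f=x=0$, because $r_0$ spans the kernel of $H(0)$ and
$l_0r_{n-1}=l_{n-1}r_0=1$. Near that point it defines $r$, $l$ and
$\mu=l(f-H)r$, smooth in $x$ and analytic in $f$. The zeros of $\mu$ are the
eigenvalues near the EP, and there $r$ and $l$ are eigenvectors. At $x=0$,
\[
r=\sum_kf^kr_k,\qquad l=\sum_kf^kl_k,\qquad \mu=f^n .
\]
The normalizations imply $\partial_f\mu=lr$ and
$\partial_x\mu=-l\,(\partial_xH)\,r$. Hence $\mu=f^n-z+O(|f||x|+|x|^2)$. After
scaling $f$ by $\epsilon^{1/n}$, the implicit function theorem gives
\begin{equation}
\lambda=\Lambda+O(\epsilon^{2/n}),\qquad
\dot\lambda=O(\epsilon^{1/n}),\qquad
lr=n\Lambda^{n-1}\left[1+O(\epsilon^{1/n})\right].
\label{scal}
\end{equation}
The vectors $r$ and $l$, evaluated at $(\lambda(t),x(t))$, are periodic. Therefore
\begin{equation}
\gamma=i\int_0^1\frac{l\dot r}{lr}\,dt
=\frac i2\oint d\ln(lr)+\frac i2\int_0^1\frac{l\dot r-\dot lr}{lr}\,dt .
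\label{split}
\end{equation}
By Eq.~(\ref{scal}) the first term is $-\pi m(n-1)$. In the second one,
\[
l\dot r-\dot lr=(l\,\partial_fr-\partial_fl\,r)\,\dot\lambda
+(l\,\partial_xr-\partial_xl\,r)\cdot\dot x .
\]
At $x=0$ the product $l(f')r(f)=\sum_{j+k=n-1}f'^jf^k$ is symmetric in $f$ and
$f'$. The first bracket thus vanishes there for all $f$, and it is $O(\epsilon)$
on the contour. For the second bracket we differentiate the equation for $r$ with
respect to $x$ at $f=x=0$ and multiply by $l_1$. Since $l_1r_{n-1}=0$, this gives
$l_0\,\partial_xr=-l_1(\partial_xH)r_0$. Likewise
$\partial_xl\,r_0=-l_0(\partial_xH)r_1$. Altogether
$l\dot r-\dot lr=-\dot y+O(\epsilon^{1+1/n})$, and the second term of
Eq.~(\ref{split}) is
\[
-\frac i{2n}\oint\Lambda^{1-n}dy+O(\epsilon^{2/n}).
\]
The part $c\,dz=cn\Lambda^{n-1}d\Lambda$ of $dy$ contributes nothing. Integrating
the part $\kappa\,d\bar z$ by parts proves Eq.~(\ref{law}).

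If one loop is repeated $n$ times, successive turns contribute to the integral in
Eq.~(\ref{law}) with relative factors $e^{\pm2\pi i/n}$ and cancel. For $n=2$ this
is the cancellation found in \cite{MKS05}. The two-state model of \cite{Dietz11}
has diagonal elements $e_{1,2}$ and a \T-violating phase $\tau$, and its
path-dependent phase is $\frac12\oint(e_1-e_2)\,d\tau/(\lambda_1-\lambda_2)$.
Comparison gives $\kappa=i(e_1-e_2)\,\partial\tau/\partial\bar z$. Rotating a
contour by an angle $\chi$ in the $z$ plane multiplies the integral by
$e^{-i(2n-1)\chi/n}$. For $n=2$ and $\chi=\pi$ the factor is $i$. To leading
order, reflecting a contour through the EP thus interchanges its path-dependent
phase and the logarithm of its amplitude, up to signs.

Equation~(\ref{law}) also limits the pumping. Let $\ell=\oint|d\Lambda|$, which to
leading order is the length of the path of the eigenvalue. The integrand has
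modulus one, so
\begin{equation}
|{\rm Im}\,\gamma|\le\frac{n-1}{2n}\,|\kappa|\,\ell+O(\epsilon^{2/n}).
\label{bound}
\end{equation}
The constant cannot be lowered for any $n$ or $m$. Indeed, on the arc
\[
\Lambda\propto e^{i\alpha}\left[\sin(2n-1)\alpha\right]^{1/(2n-1)},\qquad
0\le\alpha\le\frac{\pi}{2n-1},
\]
one has $d\Lambda=e^{2in\alpha}|d\Lambda|$, and the integral equals $\ell$. This
arc begins and ends at the EP. Replacing its two ends by a small circuit with
winding number $m$ changes the integral and $\ell$ arbitrarily little. A rotation
then makes the second term of Eq.~(\ref{law}) purely imaginary.

Finally, we show that static data are in general insufficient. Consider a small
contour with $m\ne0$ that is one-to-one apart from finitely many values of $t$,
such as two distinct loops joined at a point. Suppose that a constant
anti-Hermitian matrix $X$ satisfies $l_0Xr_0\ne0$. Then for every complex number
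$\gamma'$ there is a model with the same $S(f)$, at all frequencies and all
parameter values, whose geometric phase on this contour is $\gamma'$.

To see this, take a smooth real function $\vartheta(x)$, put $U=e^{\vartheta X}$,
and replace $(H,W)$ by $(UHU^\dagger,UW)$. The static $S$ matrix and
Eq.~(\ref{passive}) are preserved. The new model has a different dynamics, since a
mere change of basis would add $i(dU/dt')U^\dagger$ to the Hamiltonian in
Eq.~(\ref{motion}). Its eigenvectors are $Ur$ and $lU^\dagger$, so
Eq.~(\ref{split}) gives
\begin{equation}
\gamma'=\gamma+i\oint q\,d\vartheta=\gamma-i\int_0^1\vartheta\,\dot q\,dt,\qquad
q=\frac{lXr}{lr}=\frac{l_0Xr_0}{n\Lambda^{n-1}}\left[1+O(\epsilon^{1/n})\right].
\label{gauge}
\end{equation}
The curve $q(t)$ winds around zero and hence does not lie on a straight line.
There are thus two points, each passed only once, at which the values of $\dot q$
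are linearly independent over the reals. Sufficiently narrow bump functions
$\vartheta_1,\vartheta_2$ around these points give integrals in Eq.~(\ref{gauge})
with the same property. Real combinations of $\vartheta_1$ and $\vartheta_2$
therefore produce every complex $\gamma'$.

Two cases are of interest. First, $X$ can be chosen real and antisymmetric
whenever $l_0^T$ is not parallel to $r_0$. Then $U$ is orthogonal and real
couplings stay real. In the model of \cite{Dietz11} the condition is
$\sin\tau\ne0$ at the EP, which is the \T-violating case studied there. The
reported amplitudes hence refer to the adopted basis convention. They may be close
to those of the billiard, but the static spectra cannot decide this. Traversing
one loop twice is no test, because $q$ then changes sign between the two turns.
That a parameter-dependent basis can alter $\gamma$ was already remarked in
\cite{MKS05}. Second, let $W$ be constant and known. If its rank is $N$, then $S$
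determines $H$ and thus $\gamma$. Otherwise let $\Pi$ be the orthogonal projector
onto the complement of the range of $W$. Generically $l_0\Pi\ne0$ and
$\Pi r_0\ne0$. Since Hermitian matrices $Y$ span all matrices, some
$X=i\Pi Y\Pi$ then satisfies $l_0Xr_0\ne0$, and $UW=W$. A single mode beyond the
rank of $W$ is thus enough to leave $\gamma$ undetermined. Equation~(\ref{loads})
escapes this conclusion because it uses knowledge of how the parameters act.

In summary, the geometric factor of a resonance is given by Eq.~(\ref{main}) in
terms of the reflection at one antenna. The result is independent of the basis and
holds for any number of modes, including on contours around EPs, where slow
following of an eigenmode generally fails. Near an EP of any order the factor is
fixed to leading order by the measurable constant $\kappa$, and the pumping obeys
the sharp bound (\ref{bound}). Static spectra alone leave the factor arbitrary in
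general, whereas their first correction in the sweep rate determines it.

\begin{thebibliography}{99}
\bibitem{GW88} J. C. Garrison and E. M. Wright, Phys. Lett. A {\bf 128}, 177 (1988).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}
(Springer, Berlin, 1966).
\bibitem{MKS05} A. A. Mailybaev, O. N. Kirillov, and A. P. Seyranian,
Phys. Rev. A {\bf 72}, 014104 (2005).
\bibitem{MM08} H. Mehri-Dehnavi and A. Mostafazadeh, J. Math. Phys. {\bf 49},
082105 (2008).
\bibitem{Dietz11} B. Dietz, H. L. Harney, O. N. Kirillov, M. Miski-Oglu,
A. Richter, and F. Sch\"afer, Phys. Rev. Lett. {\bf 106}, 150403 (2011).
\bibitem{D01} C. Dembowski \emph{et al.}, Phys. Rev. Lett. {\bf 86}, 787 (2001).
\bibitem{Tang21} W. Tang, K. Ding, and G. Ma, Phys. Rev. Lett. {\bf 127}, 034301
(2021).
\bibitem{Singhal23} Y. Singhal \emph{et al.}, Phys. Rev. Research {\bf 5}, L032026
(2023).
\bibitem{Lane25} J. R. Lane, C. Guria, J. H\"oller, T. D. Montalvo,
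Y. S. S. Patil, and J. G. E. Harris, arXiv:2503.23197.
\bibitem{Barge26} P. J. Barge, Q. Cao, N. H\"ornedal, A. Chenu, and K. W. Murch,
arXiv:2605.16559.
\bibitem{NR92} G. Nenciu and G. Rasche, J. Phys. A {\bf 25}, 5741 (1992).
\bibitem{UMM11} R. Uzdin, A. Mailybaev, and N. Moiseyev, J. Phys. A {\bf 44},
435302 (2011).
\bibitem{Arkhipov24} I. I. Arkhipov, F. Minganti, A. Miranowicz,
\c{S}. K. \"Ozdemir, and F. Nori, Phys. Rev. Lett. {\bf 133}, 113802 (2024).
\bibitem{MB} M. Moskalets and M. B\"uttiker, Phys. Rev. B {\bf 69}, 205316 (2004);
{\bf 72}, 035324 (2005).
\bibitem{Bode11} N. Bode, S. Viola Kusminskiy, R. Egger, and F. von Oppen,
Phys. Rev. Lett. {\bf 107}, 036804 (2011).
\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions}
(Academic Press, New York, 1981).
\bibitem{SKS88} R. Simon, H. J. Kimble, and E. C. G. Sudarshan,
Phys. Rev. Lett. {\bf 61}, 19 (1988).
\bibitem{DG12} G. Demange and E.-M. Graefe, J. Phys. A {\bf 45}, 025303 (2012).
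\bibitem{SZ07} J. Sj\"ostrand and M. Zworski, Ann. Inst. Fourier {\bf 57}, 2095
(2007).
\end{thebibliography}

\end{document}
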